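# The least degree of a proper map of balls with prescribed symmetry group

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angelo and Xiao proved that every finite group of automorphisms of the unit ball is the Hermitian invariant group of a rational proper map into another ball, and they asked for the least degree of such a map. We give an exact formula for this degree, valid for all compact subgroups, and show that it is attained by a polynomial map. For finite groups we prove sharp degree bounds in terms of the order, with a target dimension that grows at most linearly in the order. We also find the sharp bound for permutation groups on $n$ letters, which grows like $n^{3/2}$. Finally, every compact Lie group is isomorphic to the Hermitian invariant group of a cubic polynomial map. Degree three is optimal except for products of unitary groups.

## 1. Introduction

Let $\mathbb B^n\subset\mathbb C^n$ be the unit ball. Let $f=p/q:\mathbb B^n\to\mathbb B^N$ be a rational proper map in lowest terms. Its *degree* is $\max(\deg p,\deg q)$, and its *Hermitian invariant group* is
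$$\Gamma_f=\{\gamma\in\operatorname{Aut}(\mathbb B^n): f\circ\gamma=\psi\circ f\text{ for some }\psi\in\operatorname{Aut}(\mathbb B^N)\}.$$
For a compact subgroup $G\le\operatorname{Aut}(\mathbb B^n)$, let $d(G)$ be the least degree of such a map with $\Gamma_f=G$, where $N$ is arbitrary. Put $d(G)=\infty$ if there is no such map.

Every compact subgroup is conjugate to a subgroup of $U(n)$. Replacing $f$ by $f\circ\chi$, with $\chi\in\operatorname{Aut}(\mathbb B^n)$, conjugates $\Gamma_f$ and changes neither the degree nor $N$. We therefore state our results for subgroups of $U(n)$.

### Previous results

D'Angelo and Xiao [DX, Theorem 6.2] proved that $d(G)<\infty$ for every finite $G$. For subgroups of the permutation group $S_n\le U(n)$ they gave an explicit construction, whose degree is at least quadratic in $n$ [DX, Theorem 6.3]. They realized $S_n$ itself in degree three. Using Lebl's classification of quadratic maps [L1], they observed that a finite group requires degree at least three. At the end of [DX, §6] they asked:

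> Given a finite group $G$, what is the smallest degree of a rational map $f$ with $\Gamma_f=G$?

The strongest later realization theorem that we know is due to Grundmeier and Lebl [GL]. They proved that a subgroup of $U(n)$ occurs as $\Gamma_f$ if and only if it is the stabilizer of finitely many real polynomials.

Neither general theorem bounds the degree or the target dimension. Both constructions keep different invariants apart by multiplying them by different powers of $\|z\|^2$, so the degree grows with the sum of the degrees of the invariants used.

### New results

For a closed subgroup $G\le U(n)$ and $k\ge0$, let $G^{(k)}$ be the set of $U\in U(n)$ for which there are finitely many $g_i\in G$ and $c_i\in\mathbb C$ such that
$$\varphi\circ U=\sum_i c_i\,\varphi\circ g_i\qquad\text{for all holomorphic polynomials }\varphi\text{ of degree}\le k.$$
By Lemma 2 below, $G^{(k)}$ is also the group of unitary maps that fix every $G$-invariant real polynomial of degree at most $k$ in $z$ and at most $k$ in $\bar z$. So $G^{(1)}\supseteq G^{(2)}\supseteq\dots\supseteq G$ are closed subgroups.

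Call $G$ a *block group* if $G=U(V_1)\times\dots\times U(V_t)$ for an orthogonal decomposition $\mathbb C^n=V_1\oplus\dots\oplus V_t$.

**Theorem A (the least degree).** *Let $G\le U(n)$ be closed and let $d\ge3$. The following are equivalent.*

1. *$G=\Gamma_f$ for a rational proper map $f$ of degree $d$.*
2. *$G=\Gamma_f$ for a polynomial proper map $f:\mathbb B^n\to\mathbb B^N$ of degree $d$, with $N=\binom{n+d}{n}$.*
3. *$G^{(d-1)}=G$.*

*Moreover, $d(G)=2$ if $G$ is a block group, and otherwise*
$$d(G)=1+\min\{k\ge2: G^{(k)}=G\},$$
*where $\min\emptyset=\infty$.*

For a finite group $K\le U(n)$, let $r(K)$ be the largest complex dimension of the affine span of an orbit $Kz$. Thus $1\le r(K)\le|K|-1$ if $K\neq1$. For a finite group $G\le U(n)$, let $\kappa(G)$ be the least integer $k\ge2$ such that
$$|K|\le k\,r(K)\qquad\text{for every nontrivial subgroup }K\le G.$$

**Theorem B (finite groups).** *Let $G\le U(n)$ have finite order $m$.*

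1. *There is a polynomial proper map $f:\mathbb B^n\to\mathbb B^N$ with $\Gamma_f=G$ and*
$$\deg f\le\kappa(G)+1,\qquad N\le\binom{n+3}{3}+\binom{n+1}{2}\,m.$$
2. *We have*
$$3\le d(G)\le\kappa(G)+1\le\Big\lfloor\frac{2m}{r(G)+1}\Big\rfloor+1.$$
3. *Let $m\ge3$. If $G$ is conjugate in $U(n)$ to the group generated by $e^{2\pi i/m}I_s\oplus I_{n-s}$ for some $s\geq 1$, then $d(G)=m+1$. In every other case $d(G)\le\lceil m/2\rceil+1$.*
4. *These degree bounds are sharp. For all $1\le r<m$ there is a group of order $m$ with $r(G)=r$ and $d(G)=\kappa(G)+1=\lceil m/r\rceil+1$. For all $l\ge2$ and $h\ge1$ there is a group of order $lh$ with $r(G)+1=2h$ and $d(G)=l+1$.*

If only the isomorphism type of the group is prescribed, degree three always suffices.

**Theorem C (cubic maps).** *Let $H$ be a compact Lie group. For every sufficiently large $n$ there is a polynomial proper map $f:\mathbb B^n\to\mathbb B^N$ of degree three with $\Gamma_f\cong H$. If $H$ is finite, every $n\ge|H|$ works. A rational proper map of smaller degree with $\Gamma_f\cong H$ exists, in some source dimension, if and only if $H\cong U(n_1)\times\dots\times U(n_t)$ with $t\ge 1$ and all $n_i\ge1$.*

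Write $n=t(t+1)/2+e$ with $0\le e\le t$, and put
$$\tau_n=\frac{t^3-t}{6}+\Big\lceil\frac{et}{2}\Big\rceil\sim\frac{\sqrt2}{3}\,n^{3/2}.$$

**Theorem D (permutation groups).** *Every $G\le S_n\le U(n)$ satisfies $d(G)\le1+\max(2,\tau_n)$. Equality holds for the alternating group $A_n$, for every $n$.*

### Method and credit

A proper map gives a single Hermitian polynomial, whereas $G^{(k)}$ is defined by a whole space of invariants. The main step (Lemma 4 and Proposition 5) replaces that space by one polynomial without raising the degree.

Several ingredients come from earlier work.

- Producing proper maps by perturbing a positive definite form is the method of [DX, Lemma 6.1] and [GL].
- The function $\Lambda_f$ of §2, and its use to reduce to unitary symmetries, come from [L2] and [GL].
- Generic orbits and graded copies of the regular representation are used for degree bounds in invariant theory by Blum-Smith and Derksen [BD]. They show that the generic orbit is defined by equations of degree at most $|G|$.
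- Lemma 6 combines the standard "atom" argument for symmetric submodular functions with a matroid partition argument of the kind used for Segre's bound [NT].
- The use of a truncated tensor algebra in §6 is inspired by Gordeev and Popov [GP].

## 2. Hermitian polynomials and symmetries

Let $P_j$ denote the homogeneous holomorphic polynomials of degree $j$ on $\mathbb C^n$, and put $P_{\le k}=P_0\oplus\dots\oplus P_k$. For spaces of polynomials $E$ and $F$, let $EF$ be the span of all products. We use the $U(n)$-invariant inner product in which the monomials $z^\alpha/\sqrt{\alpha!}$ are orthonormal.

The monomial $z^\alpha\bar z^\beta$ has *bidegree* $(|\alpha|,|\beta|)$. A unitary map fixes a polynomial in $z,\bar z$ if and only if it fixes each of its bidegree components.

Let $E$ be a finite-dimensional space of holomorphic polynomials, and let $\Phi$ be a column vector whose entries form an orthonormal basis of $E$. Put
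$$\operatorname{Herm}(E)=\{\Phi^*C\Phi: C=C^*\},\qquad \sigma_E=\Phi^*\Phi .$$
The polynomial $w=\Phi^*C\Phi$ determines the matrix $C$. The space $\operatorname{Herm}(P_{\le k})$ consists of all real polynomials of bidegree at most $(k,k)$. Every unitary map that preserves $E$ fixes $\sigma_E$.

We call $w$ *positive on $E$* if $C$ is positive definite. This is an open condition in $\operatorname{Herm}(E)$. It holds if and only if $w=\sum|\psi_i|^2$ for some family $(\psi_i)$ spanning $E$, and that family can be taken to be a basis. In this case $w$ determines $E$, because $E$ is spanned by the polynomials $z\mapsto\Phi(\zeta)^*C\Phi(z)$, $\zeta\in\mathbb C^n$. Hence:

$$\text{a unitary map that fixes a polynomial positive on }E\text{ preserves }E.\tag{1}$$

Let $f=p/q$ be a rational proper map of degree $d$, in lowest terms. The polynomial $|q|^2-\|p\|^2$ is positive on the ball and vanishes on the sphere. Therefore
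$$|q|^2-\|p\|^2=(1-\|z\|^2)\,u_f,\qquad u_f\in\operatorname{Herm}(P_{\le d-1}),$$
with $u_f>0$ on the ball. Put
$$\Lambda_f=\frac{u_f}{(1-\|z\|^2)^{d-1}}.$$
Both $u_f$ and $\Lambda_f$ are determined by $f$ up to a positive constant factor.

The next lemma is known ([DX, Proposition 3.3], [L2], [GL]). We include the short proof.

**Lemma 1.**

(a) *For automorphisms $\gamma$ and $\psi$ of the source and target, the map $\psi\circ f\circ\gamma$ has degree $d$, and $\Lambda_{\psi\circ f\circ\gamma}$ is a positive constant multiple of $\Lambda_f\circ\gamma$. In particular, if $\gamma\in\Gamma_f$, then $\Lambda_f\circ\gamma=c\Lambda_f$ for some $c>0$.*

(b) *A unitary map $U$ lies in $\Gamma_f$ if and only if $u_f\circ U=u_f$.*

*Proof.* Let $F$ be the homogenization of $(q,p)$ in degree $d$. Its components have no common factor. In any dimension write $[Z]=|Z_0|^2-\sum_{j\ge1}|Z_j|^2$. Then $\Lambda_f(z)=[F(Z)]/[Z]^d$ for every nonzero multiple $Z$ of $(1,z)$.

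The automorphisms $\gamma$ and $\psi$ are induced by linear maps $A$ and $\Psi$ that preserve these forms. The map $\psi\circ f\circ\gamma$ is represented by $\Psi\circ F\circ A$, whose components again have no common factor. This proves (a). Evaluating at $0$ gives "only if" in (b).

Conversely, suppose $u_f\circ U=u_f$. By (a) we may compose with a target automorphism and assume $p(0)=0$. We have
$$|q\circ U|^2-\|p\circ U\|^2=|q|^2-\|p\|^2.$$
Comparing purely holomorphic terms gives $q\circ U=q$. Polarizing the remaining identity gives $\langle p(Uz),p(U\zeta)\rangle=\langle p(z),p(\zeta)\rangle$. So $p\circ U=Vp$ for some $V\in U(N)$, and $U\in\Gamma_f$. ∎

**Lemma 2.** *Let $G\le U(n)$ be closed, and let $E$ be a finite-dimensional $G$-invariant space of holomorphic polynomials. For $U\in U(n)$ the following are equivalent.*

(i) *$U$ fixes every $G$-invariant element of $\operatorname{Herm}(E)$.*

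(ii) *There are finitely many $g_i\in G$ and $c_i\in\mathbb C$ such that $\varphi\circ U=\sum c_i\,\varphi\circ g_i$ for all $\varphi\in E$.*

*Proof.* Each condition implies that $U$ preserves $E$. For (ii) this is clear, and for (i) it follows from (1) applied to $\sigma_E$.

The unitary maps preserving $E$ have a unitary representation $\rho$ defined by $\Phi\circ U=\rho(U)\Phi$. Such a map $U$ fixes $\Phi^*C\Phi$ if and only if $\rho(U)$ commutes with $C$. The commutant of $\rho(G)$ is closed under adjoints, so it is spanned by its Hermitian elements. Thus (i) says that $\rho(U)$ lies in the double commutant of $\rho(G)$. By the double commutant theorem this is the linear span of $\rho(G)$, and membership in that span is (ii). ∎

Write $G_E$ for the group of all $U$ satisfying these conditions. Then $G\subseteq G_E$, and $G^{(k)}=G_{P_{\le k}}$.

If $\deg f=d$ and $\Gamma_f=G\le U(n)$, then $u_f$ is a $G$-invariant element of $\operatorname{Herm}(P_{\le d-1})$. It is therefore fixed by $G^{(d-1)}$. Lemma 1(b) now gives, for every $d\ge1$,
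$$\Gamma_f=G\ \text{ and }\ \deg f=d\quad\Longrightarrow\quad G^{(d-1)}=G.\tag{2}$$

## 3. Realizing the group $G_E$

Call a graded space $E=E_0\oplus\dots\oplus E_k$, with $k\ge1$ and $E_j\subseteq P_j$, *admissible* if
$$E_0=\mathbb C,\qquad E_1=P_1,\qquad E_{j+1}\subseteq P_1E_j\quad(0\le j<k).$$
Put
$$E^+=\mathbb C\oplus P_1E_0\oplus\dots\oplus P_1E_k .$$
Then $E\subseteq E^+\subseteq P_{\le k+1}$.

**Lemma 3.** *Let $E$ be admissible, and let $v\in\operatorname{Herm}(E)$ have no terms of bidegree $(1,0)$ or $(0,1)$. There is a polynomial proper map $f$ of balls whose components form a basis of $E^+$ and such that*
$$\Gamma_f=\{U\in U(n): U\text{ preserves }E\text{ and }v\circ U=v\}.$$

*Proof.* We may assume $E_k\ne0$. Put $\sigma_j=\sigma_{E_j}$ for $j\le k$, and $\sigma_{k+1}=0$. In particular $\sigma_0=1$ and $\sigma_1=\|z\|^2$.

The polynomial $\|z\|^2\sigma_j$ is positive on $P_1E_j$, and $\sigma_{j+1}\in\operatorname{Herm}(P_1E_j)$ by admissibility. Starting from $c_0=1/2$, we can therefore choose $c_1,\dots,c_{k+1}>0$ successively so that
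$$c_j\|z\|^2\sigma_j-c_{j+1}\sigma_{j+1}\quad\text{is positive on }P_1E_j\qquad(0\le j\le k).$$
Let $u_0=\sum_{j=0}^kc_j\sigma_j$. Then
$$1-(1-\|z\|^2)u_0=\frac12+\sum_{j=0}^k\big(c_j\|z\|^2\sigma_j-c_{j+1}\sigma_{j+1}\big)$$
is positive on $E^+$.

Put $u=u_0+\varepsilon v$. For small $\varepsilon>0$ the following hold.

- (α) $1-(1-\|z\|^2)u$ is positive on $E^+$. This is because $(1-\|z\|^2)v\in\operatorname{Herm}(E^+)$.
- (β) For $0\le j\le k$, the component of $u$ of bidegree $(j,j)$ is positive on $E_j$. This is because the corresponding component of $v$ lies in $\operatorname{Herm}(E_j)$.
- (γ) $u(z)>u(0)>0$ for $0<\|z\|\le1$. This is because $u_0(z)-u_0(0)\ge c_1\|z\|^2$, while $|v(z)-v(0)|\le C\|z\|^2$ on the closed ball for some constant $C$.

By (α) there is a polynomial map $f$, whose components form a basis of $E^+$, such that
$$1-\|f\|^2=(1-\|z\|^2)u.$$
By (γ), $f$ is a proper map of balls, and $u_f=u$.

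For $z\ne0$ in the ball we have $\Lambda_f(z)\ge u(z)>u(0)=\Lambda_f(0)$. So $0$ is the unique minimum point of $\Lambda_f$. By Lemma 1(a), every element of $\Gamma_f$ fixes $0$ and is therefore unitary. By Lemma 1(b), $\Gamma_f$ is the stabilizer of $u$ in $U(n)$.

If $U$ preserves $E$ and fixes $v$, then it fixes each $\sigma_j$, and hence it fixes $u$. Conversely, suppose $U$ fixes $u$. By (β) and (1), $U$ preserves each $E_j$. It therefore fixes $u_0$, and hence $v$. ∎

For a group $G$ acting on a vector space $M$, let $M^G$ denote the space of fixed vectors. The following lemma lets us replace many invariants by one.

**Lemma 4.** *Let a compact Lie group $L$, with Lie algebra $\mathfrak l$, act linearly on a finite-dimensional real vector space $M$. Let $G\le L$ be closed. Suppose that every element of $\mathfrak l$ fixed by $\operatorname{Ad}(G)$ is fixed by $\operatorname{Ad}(L)$. Then there is $v\in M^G$ whose stabilizer $L_v$ fixes $M^G$ pointwise.*

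*Proof.* Among the stabilizers of vectors in $M^G$, choose one that is minimal under inclusion. For instance, minimize first the dimension and then the number of components. Call it $K=L_v$. Note that $G\subseteq K$.

Fix an $L$-invariant inner product on $M$. Let $T=\mathfrak l\,v$ be the tangent space at $v$ to the orbit $Lv$. Both $T$ and $T^\perp$ are $G$-invariant, so
$$M^G=T^G\oplus(T^\perp)^G.$$
We show that $K$ fixes each summand pointwise.

Let $\xi v\in T^G$ with $\xi\in\mathfrak l$. Averaging over $G$ gives $\xi v=\xi'v$, where $\xi'=\int_G\operatorname{Ad}_g\xi\,dg$. By hypothesis $\xi'$ is fixed by $\operatorname{Ad}(L)$. So for $U\in K$,
$$U(\xi'v)=(\operatorname{Ad}_U\xi')\,Uv=\xi'v.$$

Let $\eta\in(T^\perp)^G$. The orbit $Lv$ is a compact submanifold of $M$. By the tubular neighbourhood theorem, for small $t>0$ the point $v$ is the unique point of $Lv$ nearest to $v+t\eta$. An element of $L$ that fixes $v+t\eta$ is an isometry preserving $Lv$, so it fixes $v$. Thus $L_{v+t\eta}\subseteq K$. Since $v+t\eta\in M^G$, minimality gives $L_{v+t\eta}=K$. Hence $K$ fixes $\eta$. ∎

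**Proposition 5.** *Let $G\le U(n)$ be closed, and let $E$ be an admissible $G$-invariant space containing $P_{\le2}$. There is a polynomial proper map $f$ of balls whose components form a basis of $E^+$ and such that $\Gamma_f=G_E$.*

*Proof.* Decompose $\mathbb C^n=V_1\oplus\dots\oplus V_t$ orthogonally into irreducible complex representations of $G$. Let $\pi_j$ be the orthogonal projection onto $V_j$, and put
$$h(z)=\sum_{j=1}^t j\,\|\pi_jz\|^2,\qquad L=\{U\in U(n): U\text{ preserves }E\text{ and }h\circ U=h\}.$$
The form $h$ is $G$-invariant, and the $V_j$ are its eigenspaces. Hence
$$G\subseteq G_E\subseteq L\subseteq U(V_1)\times\dots\times U(V_t).$$
By Schur's lemma, an element of $\mathfrak l$ that commutes with $G$ is scalar on each $V_j$, so it commutes with $L$. The hypothesis of Lemma 4 therefore holds.

Let $M$ be the space of elements of $\operatorname{Herm}(E)$ that have no terms of bidegree $(1,0)$, $(0,1)$ or $(1,1)$. The group $L$ acts on $M$. Take $v\in M^G$ as in Lemma 4, and apply Lemma 3 to $h+v$. Since $h$ and $v$ involve different bidegrees, the resulting map satisfies $\Gamma_f=L_v$.

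We have $G_E\subseteq L_v$ because $v$ is $G$-invariant. Conversely, let $U\in L_v$, and let $w\in\operatorname{Herm}(E)$ be $G$-invariant. Write $w=w'+w''$, where $w'$ consists of the terms of bidegree $(1,0)$, $(0,1)$ and $(1,1)$. Both parts are $G$-invariant, and $w''\in M^G$.

The polynomial $\|z\|^2w'$ has only terms of bidegree $(2,1)$, $(1,2)$ and $(2,2)$. Since $P_{\le2}\subseteq E$, it also lies in $M^G$. By the choice of $v$, the map $U$ fixes both $w''$ and $\|z\|^2w'$. Hence $U$ fixes $w$. This shows $U\in G_E$. ∎

## 4. Proof of Theorem A

Statement 2 implies statement 1 trivially, and statement 1 implies statement 3 by (2). If statement 3 holds, apply Proposition 5 to $E=P_{\le d-1}$. Here $E^+=P_{\le d}$, so the map has degree exactly $d$ and has $\binom{n+d}{n}$ components. This is statement 2.

It remains to treat degrees one and two. Composing with a target automorphism, we may assume $f(0)=0$.

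*Degree one.* Here $u_f$ is constant. Comparing holomorphic terms in $|q|^2-\|p\|^2=u_f\,(1-\|z\|^2)$ shows that $q$ is constant. So $f$ is a linear isometry, and $\Gamma_f=\operatorname{Aut}(\mathbb B^n)$ is not compact.

*Degree two.* Suppose $\deg f=2$ and $\Gamma_f=G\le U(n)$. Schwarz's lemma gives $u_f\ge|q|^2$ on the ball. The denominator $q$ has no zeros on the closed ball; this is elementary for $n=1$ and is the theorem of Cima and Suffridge [CS] in general. So $\Lambda_f$ tends to infinity at the sphere and attains a minimum.

Choose $\chi\in\operatorname{Aut}(\mathbb B^n)$ sending $0$ to a minimum point. By Lemma 1(a), $\Lambda_{f\circ\chi}$ has a critical point at $0$. Hence $u_{f\circ\chi}$ has no terms of degree one, and it is a constant plus a Hermitian form in $z$. By the spectral theorem and Lemma 1(b), the group $\Gamma_{f\circ\chi}=\chi^{-1}G\chi$ contains an $n$-dimensional torus.

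Thus $G$ contains a maximal torus of $U(n)$, and in particular all scalar unitary maps. It follows that $u_f$ itself is a constant plus a Hermitian form. Its stabilizer $G$ is the block group of the eigenspaces of that form.

Conversely, Lemma 3 with $E=P_{\le1}$ and $v=\sum_j j\|\pi_jz\|^2$ realizes any block group in degree two. The formula for $d(G)$ follows. ∎

## 5. Finite groups: proof of Theorem B

Let $G\le U(n)$ have order $m$. For a nonempty finite set $A\subset\mathbb C^n$, let $\delta(A)$ be the complex dimension of its affine span.

For each subgroup $K\le G$, the number $\delta(Kz)$ is the rank of a matrix depending linearly on $z$. It therefore equals $r(K)$ on a nonempty Zariski open set. The points with trivial stabilizer also form such a set. So we can fix $a\in\mathbb C^n$ with trivial stabilizer and with $\delta(Ka)=r(K)$ for all $K\le G$. Put $X=Ga$.

### 5.1. Equations for the orbit

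We use the Rado–Horn theorem [Ho, Ra]: *a finite family of vectors $(x_i)_{i\in I}$ can be partitioned into at most $k$ linearly independent subfamilies if and only if $|J|\le k\dim\operatorname{span}\{x_i:i\in J\}$ for every $J\subseteq I$.*

**Lemma 6.** *Let $k=\kappa(G)$. For every $y\in\mathbb C^n$ there is $\varphi\in P_{\le k}$ with $\varphi(y)=1$ and $\varphi=0$ on $X\setminus\{y\}$.*

*Proof.* We first show that
$$|A|\le k\,\delta(A)\qquad\text{for all }A\subseteq X\text{ with }|A|\ge2.\tag{3}$$
For nonempty $A\subseteq X$ put $F(A)=k\delta(A)-|A|$. This function is $G$-invariant and equals $-1$ on singletons. If $A\cap A'\neq\emptyset$, then
$$F(A\cup A')+F(A\cap A')\le F(A)+F(A').$$
To see this, put the origin at a common point and use the dimension formula for linear spans.

Let $\mu\le-1$ be the minimum of $F$. Suppose (3) fails for some set $A_0$, so that $F(A_0)\le-1$. Then $\mu$ is attained on a set with at least two elements: on $A_0$ if $\mu=-1$, and on any minimizer if $\mu<-1$.

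Let $A$ be a minimizer of largest cardinality. After translating by an element of $G$ we may assume $a\in A$. If $gA$ meets $A$, then
$$F(A\cup gA)\le2\mu-F(A\cap gA)\le\mu,$$
so $gA=A$ by maximality.

Let $K=\{g\in G:gA=A\}$. If $ga\in A$, then $gA$ meets $A$, so $g\in K$. Hence $A=Ka$, and $K\ne1$. But then $k\,r(K)-|K|=F(A)<0$, contrary to the definition of $\kappa(G)$. This proves (3).

Now consider the nonzero vectors $x-y$ for $x\in X\setminus\{y\}$. For nonempty $A\subseteq X\setminus\{y\}$, the span of $A-y$ has dimension at least $\max(1,\delta(A))$. By (3) and the Rado–Horn theorem, $X\setminus\{y\}$ is a union of at most $k$ sets $A_i$ such that each $A_i-y$ is linearly independent.

Choose a linear form $\lambda_i$ equal to $1$ on $A_i-y$. The polynomial $\varphi(z)=\prod_i\big(1-\lambda_i(z-y)\big)$ has the required properties. ∎

### 5.2. Proof of part 1

Let $k=\kappa(G)$. We construct a small admissible space $E\subseteq P_{\le k}$ with $G_E=G$.

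Let $R_j$ be the space of restrictions to $X$ of the elements of $P_{\le j}$. By Lemma 6, $R_k$ consists of all functions on $X$.

We choose $G$-invariant subspaces $B_j\subseteq P_j$, for $0\le j\le k$, so that restriction to $X$ is an isomorphism $B_0\oplus\dots\oplus B_j\to R_j$ for each $j$. Put $B_0=\mathbb C$. Given $B_0,\dots,B_{j-1}$, we have
$$R_j=R_{j-1}+(P_1B_{j-1})|_X .$$
So the $G$-equivariant map $P_1B_{j-1}\to R_j/R_{j-1}$ is onto. Let $B_j$ be the orthogonal complement of its kernel in $P_1B_{j-1}$.

The space $B=B_0\oplus\dots\oplus B_k$ then restricts isomorphically onto the functions on $X$, and $\dim B=m$. Define
$$E_j=P_j\quad(0\le j\le2),\qquad E_j=P_1B_{j-1}\quad(3\le j\le k).$$
We have $B_j\subseteq P_1B_{j-1}\subseteq E_j$ for $1\le j\le k$. Hence $E=\bigoplus E_j$ is admissible and $G$-invariant, and it contains $B$ and $P_{\le2}$. Also
$$\dim E^+=\dim P_{\le3}+\sum_{j=3}^k\dim(P_2B_{j-1})\le\binom{n+3}{3}+\binom{n+1}{2}m.\tag{4}$$

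**Claim.** *Suppose every element of $E$ that vanishes on $X$ also vanishes at $y$. Then $y\in X$.*

For $\varphi\in P_{\le k}$, let $\varphi^\flat$ be the element of $B$ that agrees with $\varphi$ on $X$. If $\deg\varphi\le j$, then $\varphi^\flat\in B_0\oplus\dots\oplus B_j$.

We show that $\varphi(y)=\varphi^\flat(y)$, by induction on the degree. By linearity it suffices to treat monomials, and the case $\varphi=1$ is clear. Let $\varphi=z_i\psi$ with $\deg\psi\le k-1$. Then $z_i\psi^\flat-\varphi^\flat$ lies in $E$ and vanishes on $X$, so it vanishes at $y$. Hence
$$\varphi(y)=y_i\psi(y)=y_i\psi^\flat(y)=\varphi^\flat(y).$$
In particular, every element of $P_{\le k}$ that vanishes on $X$ vanishes at $y$. By Lemma 6, $y\in X$. This proves the claim.

Now let $U\in G_E$. By Lemma 2 there are constants $c_g$ with
$$\varphi(Uz)=\sum_{g\in G}c_g\,\varphi(gz)\qquad(\varphi\in E,\ z\in\mathbb C^n).\tag{5}$$
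Putting $z=a$ and using the claim, we get $Ua=g_0a$ for some $g_0\in G$.

The points $ga$ are distinct, and $E$ restricts onto all functions on $X$. So (5) at $z=a$ forces $c_{g_0}=1$ and $c_g=0$ for $g\ne g_0$. Applying (5) to linear $\varphi$ gives $U=g_0$.

Thus $G_E=G$. Proposition 5 and (4) prove part 1.

### 5.3. Proof of part 2

A finite group is not a block group, so $d(G)\ge3$ by Theorem A. Part 1 gives $d(G)\le\kappa(G)+1$.

Put $\ell=\lfloor2m/(r(G)+1)\rfloor$. Since $r(G)+1\le m$, we have $\ell\ge2$. Let $K\le G$ be nontrivial. The set $X$ is a union of $m/|K|$ translates of $Ka$, so
$$r(G)+1\le\frac{m}{|K|}\,\big(r(K)+1\big).$$
Therefore
$$|K|\le\big(r(K)+1\big)\frac{m}{r(G)+1}<\frac{(r(K)+1)(\ell+1)}{2}\le\ell\,r(K)+1.$$
The last inequality is equivalent to $(\ell-1)(r(K)-1)\ge0$. Hence $|K|\le\ell\,r(K)$, and so $\kappa(G)\le\ell$.

### 5.4. Proof of parts 3 and 4

**Lemma 7.** *Let $\omega=e^{2\pi i/l}$, and let $a_1,\dots,a_n$ be integers in $[0,r]$, not all zero. If a finite group $G\le U(n)$ contains $\operatorname{diag}(\omega^{a_1},\dots,\omega^{a_n})$, then $d(G)\ge\lceil l/r\rceil+1$.*

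*Proof.* Suppose $kr<l$. If $z^\alpha\bar z^\beta$ occurs in a $G$-invariant polynomial of bidegree at most $(k,k)$, then $\sum a_j(\alpha_j-\beta_j)$ is a multiple of $l$ in $[-kr,kr]$. It is therefore zero. So $G^{(k)}$ contains the circle $\{\operatorname{diag}(e^{ia_1\theta},\dots,e^{ia_n\theta}):\theta\in\mathbb R\}$, and $G^{(k)}\ne G$. Now apply (2). ∎

*Part 3.* Suppose $G$ is generated by $e^{2\pi i/m}I_s\oplus I_{n-s}$. Lemma 7 gives $d(G)\ge m+1$, and part 2 gives the reverse inequality.

Every group with $r(G)=1$ has this form. Indeed, let $z$ be orthogonal to all $G$-fixed vectors. The barycentre of $Gz$ is then $0$, so the affine span of $Gz$ equals its linear span. If $r(G)=1$, every such nonzero $z$ spans a $G$-invariant line. Hence $G$ acts by scalars on the orthogonal complement of its fixed space, and this action is faithful.

In every other case $r(G)\ge2$. A nontrivial proper subgroup $K$ has $|K|\le m/2$ and $r(K)\ge1$. Since $m\ge3$, we get $\kappa(G)\le\lceil m/2\rceil$.

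*Part 4.* For a diagonal group $K$, the number $r(K)$ is the number of distinct nontrivial characters by which $K$ acts on the coordinates. This follows from the linear independence of characters.

Let $1\le r<m$ and $\omega=e^{2\pi i/m}$. Let $G\le U(r)$ be generated by $\operatorname{diag}(\omega,\omega^2,\dots,\omega^r)$. A subgroup $K$ of order $l\ge2$ has $r(K)=\min(r,l-1)$. Hence $r(G)=r$ and $\kappa(G)=\lceil m/r\rceil$. By Lemma 7 and part 2, $d(G)=\lceil m/r\rceil+1$. The case $r=2$ shows that the second bound in part 3 is attained for every $m\ge3$.

Finally, let $G$ be the group of pairs $(x,y)\in\mathbb C^2$ with $x^l=y^h=1$. Let it act diagonally on $\mathbb C^{2h}$ by the characters $x^iy^j$, where $i\in\{0,1\}$ and $0\le j<h$. The action is faithful and $r(G)=2h-1$, so part 2 gives $d(G)\le l+1$. The group contains $I_h\oplus e^{2\pi i/l}I_h$, so Lemma 7 gives $d(G)\ge l+1$. ∎

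## 6. Cubic maps: proof of Theorem C

Suppose first that $H$ is finite and $n\ge|H|$. Let $G\le U(n)$ be the image of $H$ in the sum of the regular representation and a trivial representation. Then $r(G)=|H|-1$, and Theorem B gives a polynomial map of degree three with $\Gamma_f=G$.

Now let $H$ be any compact Lie group, realized as a closed subgroup of some $U(l)$.

**Step 1: a representation with $G^{(k)}=G$ for some $k$.** Let $W$ be the space of complex $l\times l$ matrices with the Hilbert–Schmidt norm. Let $G\le U(W)$ be the image of $H$ acting by left multiplication. The decreasing chain of compact Lie groups $G^{(k)}$ stabilizes, so there is $k\ge2$ with $G^{(k)}=\bigcap_jG^{(j)}$.

Let $U\in G^{(k)}$. Then $U$ fixes all $G$-invariant real polynomials. These separate the $G$-orbits, by the Stone–Weierstrass theorem and averaging. So $U$ sends the identity matrix to some $g\in H$.

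Also, $U$ is a linear combination of elements of $G$, so it is left multiplication by some matrix. That matrix must be $g$. Thus $G^{(k)}=G$.

**Step 2: lowering $k$ to $2$.** Regard $\operatorname{Sym}^jW$ as a subspace of $W^{\otimes j}$, and put
$$V=\bigoplus_{j=1}^k\operatorname{Sym}^jW,\qquad \nu(w)=(w,w^{\otimes2},\dots,w^{\otimes k})\in V.$$
Each $g\in G$ induces $\tilde g\in U(V)$ with $\tilde g\,\nu(w)=\nu(gw)$. Let $\tilde G\cong H$ be the group of these maps.

Write a point of $V$ as $(x_1,\dots,x_k)$. The set $\nu(W)$ spans $V$, and it is the zero set of
$$\sum_{j=2}^k\|x_j-x_1\otimes x_{j-1}\|^2.\tag{6}$$
This polynomial is $\tilde G$-invariant and has bidegree at most $(2,2)$.

Let $U\in\tilde G^{(2)}$. Applying the definition to constant and to linear polynomials gives
$$U=\sum_ic_i\tilde g_i,\qquad\sum_ic_i=1.$$
In particular $U$ preserves each summand of $V$. Let $U_1\in U(W)$ be its restriction to the first summand. Since $U$ fixes (6), it preserves $\nu(W)$. Hence
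$$\nu(U_1w)=U\nu(w)=\sum_ic_i\,\nu(g_iw)\qquad(w\in W).$$
Every polynomial $\varphi$ of degree at most $k$ on $W$ is an affine function of $\nu(w)$. Since $\sum c_i=1$, we obtain $\varphi\circ U_1=\sum c_i\,\varphi\circ g_i$. So $U_1\in G^{(k)}=G$.

Because $\nu(W)$ spans $V$, it follows that $U=\tilde U_1\in\tilde G$. Thus $\tilde G^{(2)}=\tilde G$.

**Step 3: larger dimensions.** Let $\tilde G$ act trivially on an additional summand $\mathbb C^e$. An element of $(\tilde G\oplus I)^{(2)}$ has the form $\sum c_i(\tilde g_i\oplus I)$ with $\sum c_i=1$, so it equals $U'\oplus I$ for some $U'\in U(V)$. Testing on polynomials on $V$ shows that $U'\in\tilde G^{(2)}=\tilde G$.

By Theorem A, $H$ is therefore realized by a cubic polynomial map for every $n\ge\dim V$.

The last assertion of Theorem C follows from §4, because a compact $\Gamma_f$ is conjugate to a subgroup of $U(n)$. ∎

## 7. Permutation groups: proof of Theorem D

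Call a monomial $z^\alpha\bar z^\beta$ *free* if the $n$ pairs $(\alpha_j,\beta_j)$ are distinct. Equivalently, no nontrivial permutation of the coordinates fixes it. We first show that $\tau_n$ is the least value of $\max(|\alpha|,|\beta|)$ over all free monomials.

There are $j+1$ pairs of nonnegative integers with sum $j$. So a free monomial satisfies
$$|\alpha|+|\beta|\ge\sum_{j=0}^{t-1}j(j+1)+et=\frac{t^3-t}{3}+et,$$
and hence $\max(|\alpha|,|\beta|)\ge\tau_n$.

To attain this value, take all pairs with sum less than $t$. They contribute $(t^3-t)/6$ to each of $|\alpha|$ and $|\beta|$. Add $e$ distinct pairs with sum $t$ whose first entries total $\lfloor et/2\rfloor$. This is possible because the sums of $e$ distinct elements of $\{0,\dots,t\}$ take every integer value from $\binom e2$ to $et-\binom e2$.

*Upper bound.* Let $G\le S_n$, let $k=\max(2,\tau_n)$, and let $U\in G^{(k)}$.

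The map $U$ fixes $\sum|z_j|^4$. On the unit sphere this function is maximal exactly at the points of the coordinate axes, so $U$ permutes the axes. The map $U$ also fixes the real and imaginary parts of $\sum z_j$, so it is a permutation matrix.

Let $\mu$ be a free monomial of bidegree at most $(k,k)$. Then $U$ fixes the real and imaginary parts of $\sum_{g\in G}\mu\circ g$. Hence $\mu\circ U=\mu\circ g$ for some $g\in G$, and freeness gives $U=g$. So $G^{(k)}=G$, and $d(G)\le k+1$ by Theorem A.

*Lower bound.* Let $0\le k<\tau_n$. Every monomial of bidegree at most $(k,k)$ is fixed by a transposition, so its $A_n$-orbit equals its $S_n$-orbit. Every $A_n$-invariant polynomial of bidegree at most $(k,k)$ is therefore $S_n$-invariant, and $A_n^{(k)}\ne A_n$.

By (2), $d(A_n)\ge\tau_n+1$. Also $d(A_n)\ge3$ by Theorem B. ∎

## 8. Remarks

**The value at the origin.** Our polynomial maps do not send $0$ to $0$. Composing with a target automorphism gives a rational map that does, with the same degree and the same group.

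If a polynomial map sending $0$ to $0$ is required, one can use $f\otimes z$, whose degree is one higher. A polynomial proper map of degree at least two that sends $0$ to $0$ has its Hermitian invariant group in $U(n)$ [DX, Corollary 3.3]. Lemma 1(b) then gives $\Gamma_{f\otimes z}=\Gamma_f$.

**The bound $\kappa(G)+1$ is not exact for every group.** For example, $d(S_n)=3$, while $\kappa(S_n)$ is unbounded. The exact value is always given by Theorem A.

**The target dimension.** We do not determine the least possible $N$. For $n\ge2$ it cannot be bounded independently of $G$. Indeed, the scalar cyclic group of order $m$ needs degree at least $m+1$, and every rational proper map satisfies $\deg f\le N(N-1)/(2(2n-3))$ by [DL].

D'Angelo's degree conjecture (see [DX, §8]) predicts a degree bound that is linear in $N$. If it holds, then the linear growth in $m$ in Theorem B is optimal for every fixed $n\ge2$.

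## References

[BD] B. Blum-Smith and H. Derksen, *Generic orbits, normal bases, and generation degree for fields of rational invariants*, arXiv:2506.05650.

[CS] J. A. Cima and T. J. Suffridge, *Boundary behavior of rational proper maps*, Duke Math. J. 60 (1990), 135–138.

[DL] J. P. D'Angelo and J. Lebl, *On the complexity of proper holomorphic mappings between balls*, Complex Var. Elliptic Equ. 54 (2009), 187–204.

[DX] J. P. D'Angelo and M. Xiao, *Symmetries in CR complexity theory*, Adv. Math. 313 (2017), 590–627; arXiv:1703.09320.

[GL] D. Grundmeier and J. Lebl, *Rational maps of balls and their associated groups*, arXiv:2402.03152.

[GP] N. L. Gordeev and V. L. Popov, *Automorphism groups of finite dimensional simple algebras*, Ann. of Math. 158 (2003), 1041–1065.

[Ho] A. Horn, *A characterization of unions of linearly independent sets*, J. London Math. Soc. 30 (1955), 494–496.

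[L1] J. Lebl, *Normal forms, Hermitian operators, and CR maps of spheres and hyperquadrics*, Michigan Math. J. 60 (2011), 603–628.

[L2] J. Lebl, *Exhaustion functions and normal forms for proper maps of balls*, Math. Ann. (2024).

[NT] U. Nagel and B. Trok, *Segre's regularity bound for fat point schemes*, arXiv:1611.06279.

[Ra] R. Rado, *A combinatorial theorem on vector spaces*, J. London Math. Soc. 37 (1962), 351–353.
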